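# Infinite time Turing machines with very little space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Löwe measured the space used by an infinite time Turing machine on input $x$ by the least level of $L[x]$ containing all its snapshots. We determine the resulting complexity classes. For every bound $f>\omega$, a set of reals is decidable in space $f$ if and only if it is decidable in time less than the first ordinal $\geq f(x)$ which is $\Pi_3$-reflecting relative to $x$. This identifies the infinite time class PSPACE and shows that $\mathrm{PSPACE}=\mathrm{PSPACE}_+=\mathrm{PSPACE}_{++}$. Between clockable bounds, the space hierarchy grows exactly when a $\Pi_3$-reflecting ordinal is crossed. The proof builds on the flags which Hamkins and Seabold devised for machines with one tape.

&nbsp;

The infinite time Turing machines of [HamLew00] act like ordinary Turing machines at successor times. At a limit time the head returns to the first cell, the machine enters a special limit state, and each cell takes the $\limsup$ of its earlier values. The contents of the tapes at a given time form a real, the *snapshot* at that time.

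The time taken by such a computation is an ordinal, and Schindler [Sch03] used it to define classes $\mathrm P$, $\mathrm P_+$ and $\mathrm P_{++}$. Space is harder to measure, since nearly every computation visits every cell. Löwe [Löw06] proposed to measure the complexity of what is written. For a function $f$ from reals to ordinals, let $\mathrm{SPACE}(f)$ be the class of sets of reals decided by a program whose snapshots on each input $x$ all lie in $L_{f(x)}[x]$. Let $\mathrm{TIME}(f)$ be the class of sets decided by a program which halts on each $x$ in fewer than $f(x)$ steps. The class PSPACE arises from constant space bounds below $\omega^\omega$, the class $\mathrm{PSPACE}_+$ from bounds $f(x)<\omega_1^x$, and $\mathrm{PSPACE}_{++}$ from bounds $f(x)\leq\omega_1^x+\omega$.

Löwe and Winter [Win09] asked how the space classes compare with the time classes. Carl [Car20] showed that infinite time register machines can be simulated with recursive snapshots. He deduced that each of the three space classes is larger than the corresponding time class, and he also separated certain space classes from one another. To our knowledge, however, it has remained open what these three classes are, and even whether they differ.

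**Primary Question.** *Which sets can be decided in a given amount of space? In particular, what is* PSPACE?

The answer is given by reflection. Call an ordinal $\gamma>\omega$ *$x$-reflecting* if every $\Pi_3$ sentence with parameters which holds in $L_\gamma[x]$ also holds in some earlier level containing those parameters. When $x=0$ we say *reflecting*. Let $\pi^x$ be the least $x$-reflecting ordinal and let $\pi=\pi^0$. Given $f$, let $f^*(x)$ be the least $x$-reflecting ordinal $\geq f(x)$.

**Main Theorems.**

1. *If $f(x)>\omega$ for all $x$, then $\mathrm{SPACE}(f)=\mathrm{TIME}(f^*)$.*
2. *$\mathrm{PSPACE}=\mathrm{PSPACE}_+=\mathrm{PSPACE}_{++}=\mathrm{TIME}(x\mapsto\pi^x)$.*
3. *A set of integers is in* PSPACE *if and only if it belongs to $L_\pi$.*
4. *If $\omega<\alpha<\beta$ and $\beta$ is clockable, then $\mathrm{SPACE}(\alpha)\neq\mathrm{SPACE}(\beta)$ if and only if $[\alpha,\beta)$ contains a reflecting ordinal.*

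For comparison, register machines compute only the reals of $L_{\omega_\omega^{\rm CK}}$ [Koe09], while $\pi$ lies beyond the first recursively inaccessible and recursively Mahlo ordinals.

Our starting point is an idea of Hamkins and Seabold [HamSea01, §3]. In order to clock ordinals, their one-tape machine must recognize a limit configuration which it has no time to read. It therefore prepares two flags in advance. At the limit, one tells whether *some* cell in a given finite set was on unboundedly often, and the other whether *every* cell in a given finite set was. Our machine must recognize a limit which it has no space to describe. We shall combine flags of these two kinds so that the pattern left at a limit is very simple and yet tells the machine exactly which ordinal it has reached.

We borrow from other sources as well. Welch [Wel21] showed that $\Pi_3$-reflection governs Blum–Shub–Smale machines with a $\liminf$ rule, and Carl [Car22] used it to bound register computations. Section 1 is an argument of that kind. Our lexicographic arrangement of flags comes from the true path of a priority argument [Soa87], and the evaluation of constructible truth with a stack follows Koepke and Siders [KoeSid08].

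When the input $x$ is understood we write $M_\eta$ for $L_\eta[x]$. We treat $x$ as a predicate, available even in formulas without parameters, so the reals of $M_{\omega+1}$ are those arithmetic in $x$. For every $\beta>\omega$, the reals of $M_\beta$ are closed under joins and arithmetic definability. We use the following standard facts.

* **(F1)** For limit $\gamma>\omega$, the sequence of earlier levels, their satisfaction relations, the canonical well-order, and the course of any computation on $x$ before time $\gamma$ are uniformly $\Delta_1$ over $M_\gamma$. The satisfaction relation of each earlier level belongs to $M_\gamma$. See [Dev84] and [Wel09].
* **(F2)** An $x$-reflecting ordinal is an $x$-admissible limit of $x$-admissibles, and it reflects each true $\Pi_3$ sentence to unboundedly many limit levels. If $M_\theta\prec_{\Sigma_1}M_\gamma$ for limits $\omega<\theta<\gamma$, then $\theta$ is $x$-reflecting. See [RicAcz74].
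* **(F3)** Suppose that limit times $\eta<\gamma$ have the same snapshot, and that every cell which is $0$ in this snapshot remains $0$ between them. Then the computation never halts [HamLew00].
* **(F4)** The supremum $\lambda^x$ of the halting times on input $x$ satisfies $M_{\lambda^x}\prec_{\Sigma_1}M_\zeta$ for some limit $\zeta>\lambda^x$ [Wel09]. Hence $\lambda^x$ is $x$-reflecting, and by elementarity $\pi^x<\lambda^x$.

## §1 Every space bound is a time bound

We begin with the easier direction. A machine which passes a reflecting ordinal and later halts must have written something new.

**Snapshot Lemma 1.1.** *If a halting computation on input $x$ reaches an $x$-reflecting time $\gamma$, then its snapshot at time $\gamma$ is not in $M_\gamma$.*

**Proof:** Suppose that this snapshot $s$ is in $M_\gamma$. Consider the statement that every cell which is $1$ in $s$ shows $1$ unboundedly often, and every cell which is $0$ in $s$ shows $0$ from some time on. By (F1) this is a $\Pi_3$ sentence with parameter $s$, and it holds in $M_\gamma$. By (F2), therefore, $s$ is the snapshot at unboundedly many limit times below $\gamma$. The computation proceeds identically from all of them.

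Fix one such time $\eta$. Suppose that a cell is $0$ in $s$ but shows $1$ at a time $\eta+\iota<\gamma$. Then it shows $1$ at $\eta'+\iota$ for each of the other such times $\eta'$. These times are below $\gamma$, since $\gamma$ is admissible, and they are unbounded in $\gamma$. So the cell is $1$ in $s$, a contradiction. Thus (F3) applies to $\eta$ and $\gamma$, and the computation never halts, contrary to assumption. $\square$

**Corollary 1.2.** $\mathrm{SPACE}(f)\subseteq\mathrm{TIME}(f^*)$.

**Proof:** A halting computation which reaches time $f^*(x)$ has a snapshot outside $M_{f^*(x)}$, and hence outside $M_{f(x)}$. $\square$

## §2 Very little space goes a long way

We now show that the Snapshot Lemma describes the only obstacle. The usual way to search through $L[x]$ is to write down codes for its levels, which we cannot afford. Our machine will keep only a *name* for the ordinal it has reached, and will recompute facts about that level whenever it needs them. The argument has three parts:

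$$\textit{Recognize Limits}\quad\rightarrow\quad\textit{Name Them with Flags}\quad\rightarrow\quad\textit{Recompute Truth}$$

Fix $x$. All ordinals in this section are below $\lambda^x$, apart from the space bound $\beta$ and the running times of the machines we build. A *compound limit* is a nonzero multiple of $\omega^2$. We say that $X$ is bounded or unbounded in $\gamma$ according as $X\cap\gamma$ is.

Our first task is to eliminate parameters. A *pointer* is a formula with one free variable and no parameters. Its *value* at a limit $\xi$ is the unique element satisfying it in $M_\xi$, if there is one. It *settles on $p$* at a compound limit $\gamma$ if its value is $p$ at all sufficiently large limits below $\gamma$. The next lemma is a variant of the pointwise definability results of Friedman and Welch [FriWel07].

**Pointer Lemma 2.1.** *Let $\gamma>\omega$ be a limit ordinal.*

(a) *Every earlier level is countable in $M_\gamma$.*

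(b) *If $\gamma$ is a compound limit, then for every $p\in M_\gamma$ some pointer settles on $p$ at $\gamma$.*

**Proof:** Suppose for the moment that (a) holds at $\gamma$. Given $a\in M_\gamma$, let $\eta\geq\omega$ be least with $a\in M_\eta$, and let $E_m(a)$ be the $m$th value of the canonically least map from $\omega$ onto $M_{\eta+1}$. A set closed under these functions is a union of levels with no last one. So:

$$\text{A nonempty subset of }M_\gamma\text{ closed under all }E_m\text{ is }M_h\text{ for some limit }h\text{ with }\omega<h\leq\gamma.\tag{1}$$

Fix a computation on $x$ which halts after time $\gamma$. Call such a subset $H$ *full* if it also has the following two properties.

* For each cell which is $0$ at time $\gamma$, the least time from which it stays $0$ up to $\gamma$ is in $H$.
* For each cell which is $1$ at time $\gamma$ and each ordinal $t\in H$, the first time after $t$ at which that cell shows $1$ is in $H$.

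If $H=M_h$ is full, then the snapshots at $h$ and $\gamma$ agree, and their zero cells stay $0$ in between. By (F3), $h=\gamma$. So the only full set is $M_\gamma$.

We now prove (a) by induction. It is clear at $\omega+\omega$, and it passes to compound limits. Suppose it holds at $\gamma$. The elements definable in $M_\gamma$ without parameters form a full set, so every element is so definable. Since the satisfaction relation of $M_\gamma$ lies in $M_{\gamma+\omega}$, the level $M_\gamma$ is countable there. So, in turn, is each $M_{\gamma+n}$. This gives (a) at $\gamma+\omega$.

By (a), every limit level above $\omega$ computes the functions $E_m$ correctly on its own elements. Let $H$ be the set of elements on which some pointer settles at the compound limit $\gamma$. It contains $\emptyset$, and composing a pointer with $E_m$ shows that it is closed under $E_m$. For a cell which is $0$ at $\gamma$, the pointer "the least time from which this cell is always $0$" settles on the required time. For a cell which is $1$ at $\gamma$, we may compose a pointer for $t$ with "the next time this cell shows $1$". So $H$ is full, which proves (b). $\square$

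A *test* is a formula $\theta(m)$ with one free integer variable and no parameters. Its $m$th *signal* is the set of limit ordinals $\xi$ such that $M_{\xi+\omega}\models\theta(m)$. The test *succeeds* at a compound limit $\gamma$ if each of its signals is bounded in $\gamma$. The bounds may depend on $m$.

**Test Lemma 2.2.** *If a compound limit $\gamma$ is not $x$-reflecting, then there is a test which succeeds at $\gamma$ and whose earlier successes are bounded in $\gamma$.*

**Proof:** Choose $p\in M_\gamma$ and a sentence
$$\psi\;=\;\forall u\,\exists v\,\forall w\ \varphi(u,v,w,p),$$
with $\varphi$ bounded, which holds in $M_\gamma$ and in no earlier level containing $p$. If $M_\gamma$ is not admissible, take $\psi$ from a failure of $\Delta_0$-collection, so that $\varphi$ does not mention $w$. By the Pointer Lemma there are a pointer and a limit $\xi_0$, with $\omega<\xi_0<\gamma$, such that the pointer has value $p$ at every limit in $[\xi_0,\gamma)$.

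Enumerate recursively the terms built from a constant $c$ and unary symbols $V,E_0,E_1,\dots$. We evaluate them in a limit level $M_\xi$ as follows. The constant $c$ denotes the value of the pointer. The $E_m$ are as above. Finally, $V(u)$ is the least $v$ such that $M_\xi\models\forall w\,\varphi(u,v,w,c)$. Some values may be undefined.

Let the $m$th signal consist of those $\xi$ for which the $m$th term fails to have the same defined value in $M_\xi$ and $M_{\xi+\omega}$. This is a test, because evaluation is uniformly definable and $\xi$ is the largest limit ordinal in $M_{\xi+\omega}$.

To see that it succeeds at $\gamma$, we show by induction on terms that each has an eventually constant defined value below $\gamma$. Only $V$ needs attention. Given $u$, let $v$ be its least witness in $M_\gamma$. Every smaller candidate is refuted by some $w\in M_\gamma$. If $M_\gamma$ is admissible, one earlier level contains refutations of them all. Otherwise $\varphi$ does not mention $w$, and they are refuted outright. In both cases $V(u)=v$ at all large limits below $\gamma$.

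Now suppose that the test succeeds at some $\gamma'$ with $\xi_0<\gamma'<\gamma$. Again every term has an eventually constant defined value below $\gamma'$, and again only a term $V(t)$ needs attention. Go past the point where $t$ has become constant and past the bound on the signal of $V(t)$. From then on, the value of $V(t)$ is defined and does not change from $\xi$ to $\xi+\omega$. Nor can it change at a compound limit, since a witness valid in all sufficiently large earlier levels is valid in their union, and refuted candidates stay refuted.

The eventual values of the terms below $\gamma'$ include $p$ and are closed under the $E_m$. By (1), they form a level $M_h$ with $h\leq\gamma'$. Every $u\in M_h$ has a witness $v\in M_h$ which is valid in $M_{\gamma'}$, and hence in $M_h$. So $M_h\models\psi$, contradicting the choice of $\psi$. $\square$

We cannot simply give each signal a flag of its own, for the pattern left at $\gamma$ would then code every snapshot at time $\gamma$. We shall instead arrange that the first test which isolates $\gamma$ hides all the later tests.

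Enumerate the tests recursively. Let $S_{e,m}$ be the $m$th signal of test $e$, and let $U_e$ be the set of compound limits at which that test succeeds. Put $r_e(\xi)=\sup(U_e\cap(\xi+1))$, which is either $0$ or a compound limit.

We define *names* $N(\gamma)\subseteq\omega$ for the multiples $\gamma$ of $\omega^2$ by recursion, starting with $N(0)=\{0\}$. Consider the following sets of limit ordinals:
$$A_{e,m}=U_e\cup S_{e,0}\cup\dots\cup S_{e,m},\qquad B_{e,0}=S_{e,0},\qquad B_{e,j+1}=U_e\cup\{\xi: j\in N(r_e(\xi))\}.$$
Below a compound limit $\gamma$, these depend only on earlier names. Let $\ell_\gamma(e)$ be the least $m$ such that $A_{e,m}$ is unbounded in $\gamma$, or $\omega$ if there is none. Let
$$D_\gamma(e)=\{j: B_{e,j}\text{ is unbounded in }\gamma\}.$$
Code the pairs $\langle\tau,j\rangle\in\omega^{<\omega}\times\omega$ by the positive integers. We let $0\notin N(\gamma)$, and for each $\tau$ of length $e$ we define the $\tau$th *column* of $N(\gamma)$ by
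$$\{j:\langle\tau,j\rangle\in N(\gamma)\}=\begin{cases}\omega&\text{if }\ell_\gamma{\restriction}e<_{\rm lex}\tau,\\ D_\gamma(e)&\text{if }\ell_\gamma{\restriction}e=\tau,\\ \emptyset&\text{if }\ell_\gamma{\restriction}e>_{\rm lex}\tau.\end{cases}$$

Two observations follow directly from the definitions.

* **(i)** $\ell_\gamma(e)=\omega$ if and only if $\gamma\in U_e$ and $U_e$ is bounded in $\gamma$.
* **(ii)** If $U_e$ is unbounded in $\gamma$, then $D_\gamma(e)$ contains every positive integer. Otherwise $r=\sup(U_e\cap\gamma)$ is less than $\gamma$, and $j+1\in D_\gamma(e)$ if and only if $j\in N(r)$.

Call $\gamma$ *isolated* if $\ell_\gamma(e)=\omega$ for some $e$. By (i) and the Test Lemma, every compound limit is isolated or $x$-reflecting.

**Naming Lemma 2.3.**

(a) *If $\beta>\omega$ exceeds every $x$-reflecting ordinal $\leq\gamma$, then $N(\gamma)\in M_\beta$.*

(b) *Distinct ordinals have distinct names.*

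**Proof:** We prove (a) by induction on $\gamma$, the case $\gamma=0$ being trivial. Suppose that $\gamma$ is isolated, and let $e$ be least with $\ell_\gamma(e)=\omega$. The finite sequence $\ell_\gamma{\restriction}(e+1)$ decides all the lexicographic comparisons in the definition of $N(\gamma)$, and equality occurs only for lengths at most $e$. So $N(\gamma)$ is recursive in $D_\gamma(0)\oplus\dots\oplus D_\gamma(e)$. By (ii) it is recursive in finitely many earlier names, and so it lies in $M_\beta$.

If $\gamma$ is not isolated, then it is $x$-reflecting. Hence $\gamma<\beta$ and $M_\gamma$ is admissible. By $\Sigma$-recursion, $N{\restriction}\gamma$ is definable over $M_\gamma$, and so are the sets $A_{e,m}\cap\gamma$ and $B_{e,j}\cap\gamma$, uniformly in their indices. Thus $N(\gamma)\in M_{\gamma+1}\subseteq M_\beta$.

For (b), note first that all the sets $D_\gamma(e)$ and all names are nonempty. This follows by induction from (ii), since $D_\gamma(0)$ is a column of $N(\gamma)$. Now suppose we know that $\ell_\gamma{\restriction}e=\tau\in\omega^e$. Then $D_\gamma(e)$ is column $\tau$ of $N(\gamma)$. Also $\ell_\gamma(e)$ is the least $m$ for which column $\tau^\frown m$ is nonempty, or $\omega$ if there is none. So $N(\gamma)$ determines $\ell_\gamma(e)$ and $D_\gamma(e)$ up to and including the first $e$ with $\ell_\gamma(e)=\omega$, and for all $e$ if there is no such $e$.

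Let $\gamma$ be least such that $N(\gamma)=N(\gamma')$ for some $\gamma'<\gamma$. Only $N(0)$ contains $0$, so both ordinals are compound limits.

Suppose that $\gamma$ is isolated, with $e$ least such that $\ell_\gamma(e)=\omega$. Then $\ell_{\gamma'}(e)=\omega$ and $D_{\gamma'}(e)=D_\gamma(e)$. By (ii), the ordinals $\sup(U_e\cap\gamma')$ and $\sup(U_e\cap\gamma)$ have the same name, so they are equal by the minimality of $\gamma$. But (i) shows that the first is less than $\gamma'$ and the second is at least $\gamma'$, a contradiction.

So $\gamma$ is not isolated. Then it is $x$-reflecting, and $D_\gamma(e)=D_{\gamma'}(e)$ for every $e$. Fix a computation on $x$ which halts after time $\gamma$. For each cell there is a test $e$ such that $S_{e,0}$ is the set of limits $\xi$ for which the cell shows $1$ at some time in $[\xi,\xi+\omega)$. The cell is $1$ at time $\gamma$ exactly when $0\in D_\gamma(e)$, and likewise for $\gamma'$. So the snapshot at $\gamma$ equals the snapshot at $\gamma'$, which belongs to $M_\gamma$. This contradicts the Snapshot Lemma. $\square$

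A machine must obtain $N(\gamma)$ without ever writing down the whole of $\ell_\gamma$ or $D_\gamma$. This is where the flags of Hamkins and Seabold enter.

**Flag Lemma 2.4.** *There are sets $C_n$ of limit ordinals such that, for every compound limit $\gamma$,*
$$N(\gamma)=\{n: C_n\text{ is unbounded in }\gamma\}.$$
*The statement $\xi\in C_n$ can be expressed, recursively in $n$, in terms of signals and names of ordinals $\leq\xi$, using quantifiers over integers and over ordinals $\leq\xi$.*

**Proof:** The union $X\cup Y$ is unbounded in $\gamma$ exactly when one of $X$ and $Y$ is. For conjunction, we wait for $Y$ and then flash at the next member of $X$:
$$X*Y=\{\xi\in X:\ \exists\eta\leq\xi\ (\eta\in Y\text{ and }X\cap[\eta,\xi)=\emptyset)\}.$$
If both sets are unbounded in $\gamma$, so is $X*Y$. If $X$ is bounded in $\gamma$, so is its subset $X*Y$. If $Y\cap\gamma$ is bounded by $b<\gamma$, then $X*Y$ has at most one element strictly between $b$ and $\gamma$. So $X*Y$ is unbounded in $\gamma$ exactly when both $X$ and $Y$ are.

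For $\tau$ of length $e$, we have $\langle\tau,j\rangle\in N(\gamma)$ if and only if
$$\bigvee_{i<e}\Big(\ell_\gamma(i)<\tau(i)\ \wedge\bigwedge_{k<i}\ell_\gamma(k)\leq\tau(k)\Big)\ \ \vee\ \ \Big(j\in D_\gamma(e)\ \wedge\bigwedge_{k<e}\ell_\gamma(k)\leq\tau(k)\Big).$$
Here $\ell_\gamma(k)\leq m$ says that $A_{k,m}$ is unbounded in $\gamma$, and $j\in D_\gamma(e)$ says that $B_{e,j}$ is. Omit the disjuncts with $\tau(i)=0$, and read $\ell_\gamma(i)<\tau(i)$ as $\ell_\gamma(i)\leq\tau(i)-1$ in the others. The condition is then a finite positive combination of unboundedness statements. Replacing $\vee$ by $\cup$ and $\wedge$ by $*$ gives $C_{\langle\tau,j\rangle}$. Put $C_0=\emptyset$. The last assertion of the lemma follows by writing out the definitions of $U_e$, $r_e$ and $*$. $\square$

The next lemma lets us describe our algorithm without following the movements of the head.

**Iteration Lemma 2.5.** *Let $\Phi$ be an arithmetic operator and $Z_0$ a recursive real. Put $Z_{t+1}=\Phi(Z_t,x)$, and take the cellwise $\limsup$ at limits. There is a program which on input $x$ produces the $Z_t$ in order, halting when designated cells of $Z_t$ announce an answer. Each of its snapshots is arithmetic in $x$ and one of the $Z_t$ produced.*

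**Proof:** Divide the scratch tape into a main track and an auxiliary track. After a set-up of $\omega$ steps, each round begins at a limit time with $Z_t$ on the main track and only $1$s on the auxiliary track. The machine computes $\Phi(Z_t,x)$ on the auxiliary track by taking a fixed finite number of Turing jumps. A few auxiliary cells, not all $1$, record its progress through the round. It then copies the result to the main track, changing each cell there at most once. Finally it fills the auxiliary track with $1$s.

A round lasts at most $\omega\cdot c$ steps for a fixed finite $c$, so its snapshots are arithmetic in $x$ and $Z_t$. At a limit of rounds, the main track holds the required $\limsup$ and the auxiliary track holds only $1$s, so the next round begins correctly. $\square$

We can now put the parts together.

**Search Theorem 2.6.** *For any sentences $\varphi_0,\varphi_1$ without parameters there is a program with the following property, for every input $x$. Suppose that $\eta<\lambda^x$, that $M_\eta\models\varphi_0\vee\varphi_1$, and that $\beta>\omega$ exceeds every $x$-reflecting ordinal $\leq\eta$. Then the program halts on $x$ with an output $i$ such that $M_\iota\models\varphi_i$ for some $\iota<\eta+\omega^2$, and all its snapshots lie in $M_\beta$.*

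**Proof:** Every ordinal is uniquely of the form $\delta+\omega k+n$, where $\delta$ is a multiple of $\omega^2$ and $k,n<\omega$. We call $(N(\delta),k,n)$ its *address* and $[\delta,\delta+\omega^2)$ its *block*. By the Naming Lemma, addresses determine ordinals.

*Questions.* We use the ramified language for $L[x]$. An element of $M_\xi$ is denoted by a term
$$\{y\in M_\iota: M_\iota\models\chi(y,t_1,\dots,t_k)\},$$
where $\iota<\xi$ and the $t_j$ are terms for elements of $M_\iota$. A term thus consists of a finite shape and finitely many ordinals. The usual truth definition is a well-founded recursion. It reduces a ranked sentence to simpler ones by negations, disjunctions over integers, and disjunctions over the terms below a level already mentioned. It consults $x$ at integers and introduces no larger ordinals. A disjunction over terms is a disjunction over shapes followed by finitely many bounded disjunctions over ordinals.

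A *question* is a ranked sentence, a statement $\xi\in C_n$, or one of the intermediate statements met in unwinding these. Its ordinals are given by their addresses. Its *height* is the largest multiple of $\omega^2$ which is at most some ordinal it mentions, or $0$ if it mentions none.

By the Flag Lemma, $\xi\in C_n$ unwinds into statements about signals, names and the order of ordinals. Membership of $\xi$ in a signal is a ranked sentence about $M_{\xi+\omega}$, and $\xi+\omega$ lies in the same block as $\xi$. Membership in a name, equality of ordinals, and being a limit or compound limit can be read from addresses. We treat $\iota<\xi$ as $\exists\iota'<\xi\,(\iota'=\iota)$. Finally, a disjunction over $\iota<\delta+\omega k+n$ splits into one over $\iota<\delta$ and one indexed by integers.

So every question either can be answered arithmetically from $x$ and its addresses, or reduces to one of the following:

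* the negation of a question;
* a disjunction of questions indexed by integers;
* a disjunction of questions indexed by the ordinals below a multiple $\gamma$ of $\omega^2$, where $N(\gamma)$ is given.

This reduction is well-founded and never raises the height.

*Frames.* We describe an iteration as in Lemma 2.5. Its state consists of the answer cells and $\omega$ many *frames*. An idle frame contains only $1$s. A frame in use has a status cell set to $0$, a question, a flag track which is initially $0$, and two work areas. One work area begins with $0$ and holds the working data, namely finitely many integers and at most one name. The other contains only $1$s.

At each of its steps, a frame moves its data to the other work area and fills the vacated area with $1$s. Both areas therefore contain only $1$s exactly at the limits of that frame's steps. This tells the frame that it has reached a limit, and it also prevents the old data from leaving a complicated $\limsup$.

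The frames in use form a finite initial segment, and the last of them takes the next step. It asks a question by opening the next frame. When that frame has the answer, it passes the answer back and becomes idle.

Negations are handled in the obvious way. For a disjunction over integers, a frame asks the disjuncts in turn and answers *yes* as soon as one is true. It answers *no* if it exhausts them or reaches a limit.

For a disjunction over the ordinals below $\gamma$, the frame performs a *sweep*, starting with the name $N(0)$. When it holds $N(\delta)$, it first compares this with $N(\gamma)$, and answers *no* if they agree. Otherwise it goes through all pairs $(k,n)$ in order type $\omega$, and for each pair it does two things.

1. It asks the disjunct indexed by $\delta+\omega k+n$, and answers *yes* if that is true.
2. It asks whether $\delta+\omega k\in C_n$. If so, it flashes flag $n$, setting it to $1$ and then back to $0$.

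At every limit of its steps, the frame takes the contents of the flag track as its new name and clears that track. All these steps are given by a single arithmetic operator.

*Verification.* In a sweep below $\gamma$, the questions in item 2 have height $\delta<\gamma$. So we may argue by induction, first on height and then along the reduction. We claim that a frame opened with a question of height at most $\eta$ returns the correct answer, and leaves the earlier frames unchanged until it does. We claim also that at every moment in between, its contents and those of all later frames are together recursive in finitely many names $N(\delta)$ with $\delta\leq\eta$.

The induction hypothesis covers the moments within any one call made by the frame. At a limit of the frame's own steps, all later frames have been idle unboundedly often, so they contain only $1$s. The same is true of its two work areas. Its status cell and question are unchanged. It remains to identify the flag track in a sweep.

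While the frame works through the block beginning at $\delta$, flag $n$ is flashed once for each element of $C_n$ in that block. At the end of the block, therefore, this flag is $1$ exactly when $C_n$ is unbounded in $\delta+\omega^2$. At a limit $\delta'$ of blocks, it is $1$ exactly when it was flashed in unboundedly many earlier blocks, that is, when $C_n$ is unbounded in $\delta'$. In both cases the Flag Lemma shows that the track holds the name of the first ordinal not yet visited.

The sweep thus passes through the correct names in order. Since names are distinct, it answers *no* precisely when it reaches $\gamma$ without finding a true disjunct. This proves both claims.

The main program is a sweep with no upper bound. For each ordinal $\iota$ it visits, it asks whether $M_\iota\models\varphi_0$ and whether $M_\iota\models\varphi_1$, and it announces the index of the first sentence found to hold. It stops at the latest in the block containing $\eta$. Every state of the iteration is recursive in finitely many names $N(\delta)$ with $\delta\leq\eta$, and these lie in $M_\beta$ by the Naming Lemma. By the Iteration Lemma, so does every snapshot. $\square$

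## §3 The space classes

The program of the Search Theorem does not need to know its space bound. For this reason the next theorem holds for arbitrary functions $f$, with no assumption of definability.

**Space–Time Theorem 3.1.** *If $f(x)>\omega$ for all $x$, then $\mathrm{SPACE}(f)=\mathrm{TIME}(f^*)$.*

**Proof:** One inclusion is Corollary 1.2. For the other, let $p$ decide $A$ in fewer than $f^*(x)$ steps on each $x$. Let $\varphi_i$ be the $\Sigma_1$ sentence asserting that there is a computation of $p$ on $x$ which halts with output $i$. Only the correct one of these can hold in any level.

If $p$ halts at time $T$, the correct sentence holds in $M_\eta$ for $\eta=\max(T,\omega)+\omega$. This ordinal is below both $\lambda^x$ and $f^*(x)$. By the definition of $f^*$, every $x$-reflecting ordinal $\leq\eta$ is then below $f(x)$. So the program of the Search Theorem decides $A$ with all snapshots in $M_{f(x)}$. $\square$

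**Corollary 3.2.** *The following are equivalent for a set of reals $A$.*

1. *$A$ is decided by a program whose snapshots are all arithmetic in the input.*
2. *$A\in\mathrm{PSPACE}$.*
3. *$A\in\mathrm{PSPACE}_+$.*
4. *$A\in\mathrm{PSPACE}_{++}$.*
5. *$A$ is decided by a program which halts on each $x$ in fewer than $\pi^x$ steps.*
6. *There are $\Sigma_1$ sentences $\varphi_0,\varphi_1$ without parameters such that, for every $x$,*
$$x\in A\iff L_{\pi^x}[x]\models\varphi_1\iff L_{\pi^x}[x]\not\models\varphi_0.$$

**Proof:** The implications from 1 through 4 are immediate. By (F2) we have $\omega_1^x+\omega<\pi^x$, so 4 implies 5 by Corollary 1.2. The sentences in the preceding proof show that 5 implies 6.

Assume 6. For each $x$, the correct sentence holds at some level $\eta<\pi^x$, and the other holds at no level below $\pi^x$. Since $\eta+\omega^2<\pi^x<\lambda^x$, the Search Theorem with $\beta=\omega+1$ gives 1. $\square$

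We identify the integer $n$ with the real consisting of $n$ ones followed by zeros. For such inputs, $x$-reflecting means reflecting. For arbitrary $x$, every $x$-reflecting ordinal is reflecting. Indeed, $L_\gamma$ is uniformly $\Sigma_1$-definable in the limit levels $L_\gamma[x]$, so a $\Pi_3$ statement about the former is a $\Pi_3$ statement about the latter. In particular $\pi\leq\pi^x$.

**Corollary 3.3.** *A set of integers is in* PSPACE *if and only if it belongs to $L_\pi$.*

**Proof:** A set of integers decided in times below $\pi$ is $\Delta_1$ over the admissible set $L_\pi$, and so belongs to it.

Conversely, consider the elements of $L_\pi$ which are $\Sigma_1$-definable without parameters. They are closed under the $E_m$ and under least witnesses to bounded formulas. By (1) they form a level $L_h\prec_{\Sigma_1}L_\pi$. If $h<\pi$, then $h$ would be reflecting by (F2), so $h=\pi$. Thus any $a\subseteq\omega$ in $L_\pi$ has such a definition. We may take the definition to refer to the first level of $L$ containing a witness, so that it also defines $a$ in every $L_{\pi^x}[x]$. The assertion that $x$ is an integer in $a$, and its negation, are then both $\Sigma_1$, as clause 6 requires. $\square$

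Since $\omega_\omega^{\rm CK}<\pi$, it follows that PSPACE is strictly larger than the class decided by infinite time register machines, even on sets of integers.

We turn finally to constant bounds. Recall that an ordinal is *clockable* if it is the halting time of some program on input $0$.

**Hierarchy Theorem 3.4.** *Suppose that $\omega<\alpha<\beta$. If $[\alpha,\beta)$ contains no reflecting ordinal, then $\mathrm{SPACE}(\alpha)=\mathrm{SPACE}(\beta)$. If it contains one and $\beta$ is clockable, then $\mathrm{SPACE}(\alpha)\subsetneq\mathrm{SPACE}(\beta)$.*

**Proof:** In the first case the interval contains no $x$-reflecting ordinal for any $x$. So $\alpha^*=\beta^*$, and Theorem 3.1 applies.

In the second case, let $A$ be the set of integers $e$ such that program $e$ halts on input $e$ with output $0$ in fewer than $\beta$ steps. Simulating that program alongside a clock for $\beta$ decides $A$ in time below the next admissible ordinal after $\beta$. No admissible ordinal above $\omega$ is clockable [HamLew00], so $\beta^*(x)$ is always an admissible ordinal strictly above $\beta$. Hence $A\in\mathrm{TIME}(\beta^*)=\mathrm{SPACE}(\beta)$.

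Suppose that $A\in\mathrm{SPACE}(\alpha)$. By Corollary 1.2, some program $e$ decides $A$ and halts on every integer before the first reflecting ordinal $\geq\alpha$, and hence before $\beta$. Then $e\in A$ if and only if this program gives output $0$ on $e$, which happens if and only if $e\notin A$. This is a contradiction. $\square$

In particular, all the constant bounds from $\omega+1$ through $\pi$ give the same class. Some hypothesis on $\beta$ is needed in the second half of the theorem, since there are only countably many programs and so the hierarchy can grow only countably often. Theorem 3.1 turns the remaining cases into a question about time bounds, which we have not settled.

**Open Question 3.5.** *For exactly which reflecting ordinals $\gamma$ is $\mathrm{SPACE}(\gamma)\neq\mathrm{SPACE}(\gamma+1)$?*

By Theorem 3.4, this holds whenever a clockable ordinal lies between $\gamma$ and the next reflecting ordinal.

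## §4 Bibliography

[Car20] Merlin Carl, *Space and time complexity for infinite time Turing machines*, Journal of Logic and Computation **30** (2020).

[Car22] Merlin Carl, *Taming Koepke's Zoo II: Register machines*, Annals of Pure and Applied Logic **173** (2022).

[Dev84] Keith Devlin, *Constructibility*, Springer-Verlag (1984).

[FriWel07] Sy-David Friedman and Philip Welch, *Two observations concerning infinite time Turing machines*, in the report of the Bonn International Workshop on Ordinal Computability (2007).

[HamLew00] Joel David Hamkins and Andrew Lewis, *Infinite time Turing machines*, Journal of Symbolic Logic **65** (2000).

[HamSea01] Joel David Hamkins and Daniel Evan Seabold, *Infinite time Turing machines with only one tape*, Mathematical Logic Quarterly **47** (2001).

[Koe09] Peter Koepke, *Ordinal computability*, in Mathematical Theory and Computational Practice, Lecture Notes in Computer Science **5635** (2009).

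[KoeSid08] Peter Koepke and Ryan Siders, *Register computations on ordinals*, Archive for Mathematical Logic **47** (2008).

[Löw06] Benedikt Löwe, *Space bounds for infinitary computation*, in Logical Approaches to Computational Barriers, Lecture Notes in Computer Science **3988** (2006).

[RicAcz74] Wayne Richter and Peter Aczel, *Inductive definitions and reflecting properties of admissible ordinals*, in Generalized Recursion Theory, North-Holland (1974).

[Sch03] Ralf Schindler, *P ≠ NP for infinite time Turing machines*, Monatshefte für Mathematik **139** (2003).

[Soa87] Robert Soare, *Recursively Enumerable Sets and Degrees*, Springer-Verlag (1987).

[Wel09] Philip Welch, *Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems*, Theoretical Computer Science **410** (2009).

[Wel21] Philip Welch, *Characterisations of variant transfinite computational models: infinite time Turing, ordinal time Turing, and Blum–Shub–Smale machines*, Computability **10** (2021).

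[Win09] Joost Winter, *Is P = PSPACE for infinite time Turing machines?*, in Infinity in Logic and Computation, Lecture Notes in Computer Science **5489** (2009).
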